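\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathcal B}

\begin{document}

\title[Hausdorff measures of exact sets]{A short proof of the Hausdorff measure theorem in exact Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a well-distributed subset of a compact regular metric space, with radius function $R$. Tan, Tian, Wang and Wu gave a divergence condition under which the set $E(Q,R,\phi)$ of exactly $\phi$-approximable points has infinite Hausdorff $f$-measure. We give a short, self-contained proof of their theorem. Given a fine cover with bounded $f$-sum, we use the pigeonhole principle to choose one nested sequence of balls that shrinks to an uncovered point of $E(Q,R,\phi)$.

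We also show that a monotonicity condition on $f$, used in the original proof but absent from the statement, cannot be omitted. We determine the measure when this condition fails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This article concerns the size of the set of points whose order of approximation is exactly a prescribed function. We start with the classical example. Write $\R^+=(0,\infty)$ and let $\psi:\R^+\to\R^+$ be non-increasing. Let $W(\psi)$ consist of those $x\in[0,1]$ for which $|x-p/q|<\psi(q)$ has infinitely many solutions $(p,q)\in\mathbb Z\times\mathbb N$, and put
\[
\mathrm{Exact}(\psi):=W(\psi)\setminus\bigcup_{0<\epsilon<1}W((1-\epsilon)\psi).
\]
Jarn\'ik \cite{J31} found the Hausdorff measures of $W(\psi)$, and showed that $\mathrm{Exact}(\psi)$ is nonempty when $\psi(q)=o(q^{-2})$. By work of Bugeaud \cite{B03} and of Bugeaud and Moreira \cite{BM11}, the two sets then have the same Hausdorff dimension. The dimension of the exact set was found for vectors by Bandi and de Saxc\'e \cite{BS23}, and for matrices by He, Li and Wang \cite{HLW26}.

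Bandi, Ghosh and Nandi \cite{BGN23} solved the dimension problem in an abstract metric setting. Tan, Tian, Wang and Wu \cite{TTWW} passed from dimension to Hausdorff measure, in a similar setting based on the local ubiquity of Beresnevich, Dickinson and Velani \cite{BDV06}. Our purpose is to give a simpler proof of the main theorem of \cite{TTWW}.

\subsection{The framework and the main theorem}
Let $(X,d)$ be a compact metric space and $Q\subset X$ a countable set. Let $R:Q\to(0,1)$ be such that, for each $M>0$, only finitely many $\xi\in Q$ have $R(\xi)\ge M$. Given $\phi:\R^+\to\R^+$, put
\begin{align*}
W(Q,R,\phi)&:=\{x\in X: d(x,\xi)<\phi(R(\xi))\text{ for infinitely many }\xi\in Q\},\\
E(Q,R,\phi)&:=W(Q,R,\phi)\setminus\bigcup_{0<\epsilon<1}W(Q,R,(1-\epsilon)\phi).
\end{align*}
The remaining terms in the following statement are defined in \S\ref{setup}.

\begin{thm}[Tan, Tian, Wang and Wu]\label{main}
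Assume that
\begin{enumerate}
\item[(i)] $\mu$ is a $\delta$-regular measure on $X$;
\item[(ii)] $u=\{u_n\}$ decreases to $0$, the ratios $u_n/u_{n+1}$ are bounded, $\rho$ is $u$-regular, and $(Q,R)$ is well-distributed relative to $(\rho,u)$;
\item[(iii)] $\phi$ is non-decreasing and $\sum_{\xi\in Q}\phi(R(\xi))^\delta<\infty$.
\end{enumerate}
Let $f$ be a dimension function such that $r^{-\delta}f(r)$ is non-increasing and tends to $\infty$ as $r\to0$. Put $g(r):=f(\phi(r))/\rho(r)^\delta$. If $\sum_n g(u_n)=\infty$, then
\[
\HH^f(V\cap E(Q,R,\phi))=\infty\quad\text{for every ball }V\subset X.
\]
\end{thm}

The hypotheses differ from those printed in \cite[Theorem 1.1]{TTWW} in two respects. First, we omit the conditions $\phi(r)/r\to0$ and $\phi(u_n)/\rho(u_n)\to0$, which are not needed. Second, we list the monotonicity of $r^{-\delta}f(r)$. This is used repeatedly in \cite[\S\S3--4]{TTWW}, although it is missing from the statement there, and Example~\ref{ex} shows that the statement is false without it. The following consequence of Theorem~\ref{main} gives the correct answer for every $f$ admitted by the printed statement.

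\begin{thm}\label{general}
Assume \textup{(i)--(iii)}. Let $f$ be any dimension function with $r^{-\delta}f(r)\to\infty$ as $r\to0$, and put $f_*(r):=r^\delta\inf_{0<s\le r}s^{-\delta}f(s)$. Then
\[
\HH^f(E(Q,R,\phi))=\HH^f(W(Q,R,\phi))=
\begin{cases}
0&\text{if }\sum_n f_*(\phi(u_n))\rho(u_n)^{-\delta}<\infty,\\
\infty&\text{otherwise.}
\end{cases}
\]
\end{thm}

The proof in \cite{TTWW} builds a Cantor subset of $E(Q,R,\phi)$, distributes a measure on it, and estimates the measure of an arbitrary ball. This is done twice, according as $\limsup g(u_n)$ is finite or infinite, and in the finite case each level is divided into sub-levels. Our proof needs no Cantor set, auxiliary measure, covering lemma or division into cases.

Instead, we fix a cover and look for one point of $E(Q,R,\phi)$ outside it. The balls of the cover and the balls $B(\xi,\phi(R(\xi)))$ are treated alike, as obstacles. Lemma~\ref{key} says that if the obstacles meeting a ball have small total volume relative to that ball, then it contains some $B(\xi,\phi(R(\xi)))$ for which the other obstacles have arbitrarily small relative volume. Iterating this lemma gives the point.

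Several ingredients come from earlier work. Bounding a Hausdorff measure from below by exhibiting an uncovered point is a classical method; see Jarn\'ik \cite{J31} and Baker and Schmidt \cite{BS70}. Our measure of the obstacles is a potential function of the kind used for variants of Schmidt's game in \cite[Appendix C]{FSU18}; see also \cite{BHNS}. The ``good cubes'' of \cite{HLW26} carry a similar bound, for the forbidden neighbourhoods alone, through a Cantor construction. The use of thin annuli and the volume count in Claim~4 below are taken from \cite{BGN23}, and also appear in \cite{TTWW}. For limsup sets, the mass transference principle \cite{BV06} has simplified proofs by Hussain and Simmons \cite{HS19} and by He \cite{He24}. Claim~2 is a version of the observation, found for instance in \cite{HS19}, that a ball meeting two separated targets must be large. What we add is a single selection rule, \eqref{sel}, which controls the cover and the unwanted approximations together, at all scales. No result of these papers is assumed.

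Section~2 contains the definitions and the key lemma, and Section~3 deduces Theorem~\ref{main}. Theorem~\ref{general} and the counterexample are in Section~4. In Section~5 we return to $\mathrm{Exact}(\psi)$.

\section{Preliminaries}

We use the following conventions.
\begin{itemize}
\item Balls are open and come with a specified centre and radius. For $B=B(x,r)$ and $t>0$ we write $r(B)=r$ and $tB=B(x,tr)$.
\item Families of balls are indexed, so a repeated ball is counted with multiplicity. This applies also to the union of two families.
\item The symbols $\ll$ and $\gg$ denote inequalities up to a positive factor independent of $n$ and $\xi$.
\end{itemize}

\subsection{Hausdorff measure}
We call $f:\R^+\to\R^+$ a \emph{dimension function} if it is continuous, non-decreasing and tends to $0$ at $0$. For $F\subset X$ and $\sigma>0$, let $\HH^f_\sigma(F)$ be the infimum of $\sum_{U\in\UU}f(r(U))$ over all countable covers $\UU$ of $F$ by balls of radius at most $\sigma$. The \emph{Hausdorff $f$-measure} of $F$ is $\HH^f(F):=\sup_{\sigma>0}\HH^f_\sigma(F)$.

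\subsection{General setup}\label{setup}
The next three definitions are those of \cite{TTWW}.

\begin{de}[Regular measure]
Let $\delta>0$. A Borel probability measure $\mu$ on $X$ is \emph{$\delta$-regular} if there are $r_0\in(0,1)$ and $0<a<1<b$ such that, for all $x\in X$, $0<r\le r_0$ and $0<\epsilon<1$,
\begin{gather}
ar^\delta\le\mu(B(x,r))\le br^\delta,\label{ahl}\\
B(x,r)\setminus\overline{B(x,(1-\epsilon)r)}\ne\emptyset.\label{ann}
\end{gather}
\end{de}

We enlarge $b$ so that $b\ge r_0^{-\delta}$. The upper bound in \eqref{ahl} then holds for all $r>0$.

\begin{de}[Regular function]
A function $\rho:\R^+\to\R^+$ is \emph{$u$-regular} if there are $n_0$ and $0<\lambda_1<\lambda_2<1$ such that $\rho(r)\le r$ for $r\le u_{n_0}$, and $\lambda_1\rho(u_n)\le\rho(u_{n+1})\le\lambda_2\rho(u_n)$ for $n\ge n_0$.
\end{de}

\begin{de}[Well-distributed system]
Let $\rho$ be non-decreasing and tend to $0$ at $0$. Put $J_u(n):=\{\xi\in Q:u_{n+1}\le R(\xi)<u_n\}$. The system $(Q,R)$ is \emph{well-distributed relative to $(\rho,u)$} if there are $c,\kappa\in(0,1)$ such that
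\begin{equation}\label{sep}
d(\xi,\zeta)\ge c\min\{R(\xi),R(\zeta)\}\quad\text{for distinct }\xi,\zeta\in Q,
\end{equation}
and such that each ball $B$ with $r(B)\le r_0$ satisfies
\begin{equation}\label{ubi}
\mu\Big(B\cap\bigcup_{\xi\in J_u(n)}B(\xi,\rho(u_n))\Big)\ge\kappa\mu(B)
\end{equation}
for all $n$ sufficiently large in terms of $B$.
\end{de}

\subsection{The key lemma}
Assume the hypotheses of Theorem~\ref{main}, and fix the constants
\[
L:=\sup_n\frac{u_n}{u_{n+1}}\ge1,\qquad K:=\frac{9L}{c},\qquad
\theta:=\frac{a\kappa}{2b(2K)^\delta}<1.
\]
For $\xi\in Q$ and $P\subset Q$, write
\[
\phi_\xi:=\phi(R(\xi)),\quad B_\xi:=B(\xi,\phi_\xi),\quad D_\xi:=B(\xi,LR(\xi)),\quad \BB(P):=\{B_\eta\}_{\eta\in P}.
\]
The \emph{weight} of a countable family of balls $\F$ on a ball $V$ is
\[
w(\F,V):=\sum_{O\in\F,\ O\cap V\ne\emptyset}\Big(\frac{r(O)}{r(V)}\Big)^\delta .
\]

\begin{lem}\label{key}
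Let $\UU$ be a countable family of balls with $\sum_{U\in\UU}f(r(U))<\infty$, and let $P\subset Q$ have finite complement. Let $V$ be a ball with $r(V)\le r_0$ and
\[
w(\UU\cup\BB(P),V)\le\theta.
\]
Then for every $\epsilon\in(0,1)$ there is $\xi\in P$ such that
\[
\overline{B_\xi}\subset V\qquad\text{and}\qquad w\big(\UU\cup\BB(P\setminus\{\xi\}),B_\xi\big)\le2\epsilon.
\]
\end{lem}

\begin{proof}
Put $\F:=\UU\cup\BB(P)$. Let $S$ be the set of $\xi\in P$ such that $D_\xi\subset V$ and
\begin{equation}\label{sel}
r(O)<\tfrac14cR(\xi)\quad\text{for every }O\in\F\text{ that meets }D_\xi.
\end{equation}
Taking $O=B_\xi$, we see that each $\xi\in S$ has $\phi_\xi<\frac14cR(\xi)$, and hence $\overline{B_\xi}\subset D_\xi\subset V$. The lemma therefore follows from Claims 3 and 4 below.

\smallskip
\noindent\underline{\em Claim 1.} We have $\sum_{\xi\in S}f(\phi_\xi)=\infty$ and $\sum_n(\phi(u_n)/u_n)^\delta<\infty$.

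Let $n\ge n_0$ be so large that $J_u(n)\subset P$, $4Lu_n\le r(V)$, and \eqref{ubi} holds for $\frac12V$. Consider $\xi\in J_u(n)$ such that $B(\xi,\rho(u_n))$ meets $\frac12V$. Since $\rho(u_n)\le u_n\le LR(\xi)\le r(V)/4$, we have
\[
B(\xi,\rho(u_n))\subset D_\xi\subset V.
\]
If $\xi\notin S$, then $D_\xi$ meets some $O\in\F$ with $r(O)\ge\frac14cR(\xi)$. This $O$ meets $V$, and $D_\xi\subset KO$ because $2LR(\xi)+r(O)\le Kr(O)$. The balls $KO$, for $O\in\F$ meeting $V$, have total measure at most $bK^\delta\theta r(V)^\delta$. Thus \eqref{ahl} and \eqref{ubi} give
\[
a\kappa\Big(\frac{r(V)}2\Big)^\delta\le b\rho(u_n)^\delta\,\#(S\cap J_u(n))+bK^\delta\theta r(V)^\delta .
\]
By the choice of $\theta$, the last term is half the left side. Hence
\[
\#(S\cap J_u(n))\gg\rho(u_n)^{-\delta}\gg\rho(u_{n+1})^{-\delta}\ge u_{n+1}^{-\delta}.
\]
As $\phi_\xi\ge\phi(u_{n+1})$ for $\xi\in J_u(n)$, it follows that
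\[
\sum_{\xi\in S\cap J_u(n)}f(\phi_\xi)\gg g(u_{n+1}),\qquad
\sum_{\xi\in S\cap J_u(n)}\phi_\xi^\delta\gg\Big(\frac{\phi(u_{n+1})}{u_{n+1}}\Big)^\delta .
\]
Now sum over $n$, and use $\sum_ng(u_n)=\infty$ and (iii).

\smallskip
\noindent\underline{\em Claim 2.} Each $U\in\UU$ meets $B_\xi$ for at most one $\xi\in S$.

Suppose that $U$ meets $B_\xi$ and $B_\zeta$, where $\xi,\zeta\in S$ are distinct and $R(\zeta)\le R(\xi)$. Put $s:=\frac14cR(\zeta)$. By \eqref{sel} for $\zeta$, both $\phi_\zeta$ and $r(U)$ are less than $s$. So a point $y\in U\cap B_\xi$ satisfies $d(y,\zeta)<3s$, and in particular lies in $D_\zeta$. Since $B_\xi\in\F$, another use of \eqref{sel} for $\zeta$ gives $\phi_\xi<s$. Then $d(\xi,\zeta)<4s=cR(\zeta)$, contrary to \eqref{sep}.

\smallskip
\noindent\underline{\em Claim 3.} We have $w(\UU,B_\xi)\le\epsilon$ for infinitely many $\xi\in S$.

Let $m_\xi$ be the sum of $f(r(U))$ over those $U\in\UU$ that meet $B_\xi$. Claim~2 gives $\sum_{\xi\in S}m_\xi<\infty$. By Claim~1, therefore, $m_\xi\le\epsilon f(\phi_\xi)$ for infinitely many $\xi\in S$. For such a $\xi$, every $U\in\UU$ meeting $B_\xi$ has $f(r(U))<f(\phi_\xi)$, and so $r(U)<\phi_\xi$. The monotonicity of $r^{-\delta}f(r)$ now gives
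\[
\Big(\frac{r(U)}{\phi_\xi}\Big)^\delta\le\frac{f(r(U))}{f(\phi_\xi)}.
\]
Summing over these $U$, we obtain $w(\UU,B_\xi)\le m_\xi/f(\phi_\xi)\le\epsilon$.

\smallskip
\noindent\underline{\em Claim 4.} We have $w(\BB(P\setminus\{\xi\}),B_\xi)\le\epsilon$ for all but finitely many $\xi\in S$.

Let $\xi\in S$ with $R(\xi)\le\min\{r_0,u_1\}$, and let $N$ be the set of $\eta\in P\setminus\{\xi\}$ such that $B_\eta$ meets $B_\xi$. For $\eta\in N$, \eqref{sel} gives $d(\xi,\eta)<\phi_\xi+\phi_\eta<cR(\xi)$. By \eqref{sep} this forces $R(\eta)<R(\xi)$, and then
\[
cR(\eta)\le d(\xi,\eta)<2\phi_\xi .
\]
So the balls $B(\eta,\frac12cu_{n+1})$ with $\eta\in N\cap J_u(n)$ lie in $3B_\xi$. They are disjoint by \eqref{sep}, and \eqref{ahl} yields
\[
\#(N\cap J_u(n))\ll(\phi_\xi/u_{n+1})^\delta\ll(\phi_\xi/u_n)^\delta.
\]
Each $\eta\in N$ lies in some $J_u(n)$ with $u_{n+1}<R(\xi)$, and then $\phi_\eta\le\phi(u_n)$. Therefore
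\[
w(\BB(P\setminus\{\xi\}),B_\xi)\ll\sum_{n:\,u_{n+1}<R(\xi)}\Big(\frac{\phi(u_n)}{u_n}\Big)^\delta .
\]
By Claim~1 the right side tends to $0$ as $R(\xi)\to0$. This proves Claim~4, and the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $E:=E(Q,R,\phi)$. It suffices to treat a ball $V_0$ with $r(V_0)\le r_0$. Suppose that $\HH^f(V_0\cap E)<M<\infty$. For every $\sigma>0$ there is a countable cover $\UU$ of $V_0\cap E$ by balls of radius at most $\sigma$ with $\sum_{U\in\UU}f(r(U))<M$. It satisfies
\[
\sum_{U\in\UU}r(U)^\delta\le M\sup_{0<r\le\sigma}\frac{r^\delta}{f(r)},
\]
and the right side tends to $0$ with $\sigma$. Using also (iii), we can fix such a cover $\UU$, and a set $P_0\subset Q$ with finite complement, so that
\[
\sum_{U\in\UU}r(U)^\delta+\sum_{\eta\in P_0}\phi_\eta^\delta\le\theta r(V_0)^\delta .
\]
In particular $\phi_\eta\le r_0$ for all $\eta\in P_0$, and the following holds for $k=0$:
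\begin{equation}\label{ind}
r(V_k)\le4^{-k}r_0\qquad\text{and}\qquad w(\UU\cup\BB(P_k),V_k)\le\theta.
\end{equation}

Let $k\ge1$, suppose that \eqref{ind} holds for $V_{k-1}$ and $P_{k-1}$, and put $\tau:=4^{-k}$. Lemma~\ref{key} gives $\xi_k\in P_{k-1}$ such that, with $P_k:=P_{k-1}\setminus\{\xi_k\}$,
\[
\overline{B_{\xi_k}}\subset V_{k-1}\qquad\text{and}\qquad w(\UU\cup\BB(P_k),B_{\xi_k})\le\tau^\delta\theta .
\]
By \eqref{ann} there is $y_k\in X$ with $(1-2\tau)\phi_{\xi_k}\le d(y_k,\xi_k)<(1-\tau)\phi_{\xi_k}$. Define $V_k:=B(y_k,\tau\phi_{\xi_k})$. Then
\begin{equation}\label{shell}
V_k\subset B_{\xi_k}\setminus(1-3\cdot4^{-k})B_{\xi_k}.
\end{equation}
Passing from $B_{\xi_k}$ to $V_k$ multiplies the weight by at most $\tau^{-\delta}$, so \eqref{ind} holds for $k$.

Since $X$ is compact and $\overline{V_k}\subset V_{k-1}$, there is a point $x\in\bigcap_kV_k$. Put $P_\infty:=P_0\setminus\{\xi_1,\xi_2,\dots\}$. If a ball $O\in\UU\cup\BB(P_\infty)$ contained $x$, then \eqref{ind} would give $r(O)\le r(V_k)\le4^{-k}r_0$ for every $k$, which is impossible. Hence
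\begin{equation}\label{avoid}
x\text{ lies in no ball of }\UU\cup\BB(P_\infty).
\end{equation}

The $\xi_k$ are distinct and $x\in B_{\xi_k}$ for all $k$, so $x\in W(Q,R,\phi)$. Now fix $\epsilon\in(0,1)$, and let $\eta\in Q$ satisfy $d(x,\eta)<(1-\epsilon)\phi_\eta$. By \eqref{avoid} and \eqref{shell}, either $\eta\in Q\setminus P_0$, or $\eta=\xi_k$ with $3\cdot4^{-k}>\epsilon$. There are only finitely many such $\eta$. Thus $x\in V_0\cap E$. But $\UU$ covers $V_0\cap E$, and this contradicts \eqref{avoid}. \qed

\section{Proof of Theorem \ref{general}}

Replacing a gauge $f$ by one for which $r^{-\delta}f(r)$ is monotone is a standard device in Euclidean space; see, for example, the introduction of \cite{E26}. We give the details for $X$.

The function $r^{-\delta}f_*(r)$ is positive and non-increasing, and it tends to $\infty$ as $r\to0$. The formula $f_*(r)=\inf_{0<t\le1}t^{-\delta}f(tr)$ shows that $f_*$ is non-decreasing and that $f_*\le f$. For $r\le r'$ we thus have $f_*(r)\le f_*(r')\le(r'/r)^\delta f_*(r)$, so $f_*$ is continuous. Hence $f_*$ is a dimension function of the kind allowed in Theorem~\ref{main}. If the series diverges, that theorem gives
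\[
\HH^f(W(Q,R,\phi))\ge\HH^f(E(Q,R,\phi))\ge\HH^{f_*}(E(Q,R,\phi))=\infty.
\]

Suppose that the series converges. The balls $B(\xi,\frac12cu_{n+1})$ with $\xi\in J_u(n)$ are disjoint, so $\#J_u(n)\ll u_n^{-\delta}\le\rho(u_n)^{-\delta}$ for large $n$. Hence $\sum_{\xi\in Q}f_*(\phi_\xi)<\infty$. For each $\xi$ with $\phi_\xi\le r_0$, choose $s\in(0,\phi_\xi]$ such that
\[
(\phi_\xi/s)^\delta f(s)\le2f_*(\phi_\xi).
\]
By \eqref{ahl}, a maximal $s$-separated subset of $B_\xi$ has $\ll(\phi_\xi/s)^\delta$ points. The balls of radius $s$ about these points cover $B_\xi$, and their $f$-sum is $\ll f_*(\phi_\xi)$. The balls $B_\xi$ still cover $W(Q,R,\phi)$ after finitely many are discarded. We therefore obtain covers of $W(Q,R,\phi)$ with arbitrarily small radii and $f$-sum, so this set and its subset $E(Q,R,\phi)$ are $\HH^f$-null. \qed

\begin{exa}[Monotonicity cannot be omitted from Theorem~\ref{main}]\label{ex}
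Take $X=[0,1]$ with Lebesgue measure and $\delta=1$. Let $Q$ be the set of dyadic rationals in $(0,1)$, with $R(p/2^k)=2^{-k}$ for odd $p$. Let $u_n=2^{-n}$, $\rho(r)=r$ and $\phi(r)=r^2$. The balls $B(\xi,\rho(u_n))$ with $\xi\in J_u(n)$ cover $X$, and (i)--(iii) hold with $c=\kappa=\frac12$. Also $\phi(r)/r\to0$ and $\phi(u_n)/\rho(u_n)\to0$.

For $j\ge1$ put $t_j:=4^{-2^j}$. The intervals $I_j:=[t_j/2,t_j^{2/3}]$ are disjoint. Let $f$ be the continuous function that equals $r^{3/4}$ outside $\bigcup_jI_j$, equals $t_j^{1/2}$ on $[t_j,t_j^{2/3}]$, and is affine on $[t_j/2,t_j]$. This is a dimension function, and $f(r)/r\to\infty$ as $r\to0$ because $f(r)\ge(r/2)^{3/4}$. For $n=2^j$ we have $g(u_n)=2^nf(4^{-n})=1$, so $\sum_ng(u_n)=\infty$.

On the other hand, if $r\in I_j$, then $t_j\ge r^{3/2}$, and the choice $s=t_j/2$ gives
\[
f_*(r)\le r(t_j/2)^{-1/4}\le2r^{5/8}.
\]
For all other $r\le1$ we have $f_*(r)\le r^{3/4}\le2r^{5/8}$. Hence $\sum_n2^nf_*(4^{-n})\le2\sum_n2^{-n/4}<\infty$, and $\HH^f(E(Q,R,\phi))=0$ by Theorem~\ref{general}.
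\end{exa}

\section{An application}

We recover the law for $\mathrm{Exact}(\psi)$ from \cite[\S5]{TTWW}, in a form that does not require $f(r)/r$ to be monotone. Here $\delta=1$.

\begin{thm}
Let $\psi:\R^+\to\R^+$ be non-increasing with $\sum_qq\psi(q)<\infty$, and let $f$ be a dimension function with $f(r)/r\to\infty$ as $r\to0$. Then $\HH^f(\mathrm{Exact}(\psi))$ is $0$ or $\infty$ according as $\sum_qqf_*(\psi(q))$ converges or diverges.
\end{thm}

\begin{proof}
Take $X=[0,1]$ with Lebesgue measure, $Q=\mathbb Q\cap(0,1)$, and $R(p/q)=q^{-2}$ for reduced $p/q$. Put $\phi(r)=\psi(r^{-1/2})$, $u_n=64^{-n}$ and $\rho(r)=r$. Since $\psi$ is non-increasing and tends to $0$, the sets $E(Q,R,\phi)$ and $\mathrm{Exact}(\psi)$ contain the same irrationals. Condition \eqref{sep} follows from $|p/q-p'/q'|\ge1/(qq')$. The only other part of (i)--(iii) that needs an argument is \eqref{ubi}.

Let $I\subset[0,1]$ be an interval. By Dirichlet's theorem, for each $x\in I$ there is a reduced fraction $p/q$ with $q\le8^{n+1}$ and $|x-p/q|<1/(8^{n+1}q)$. The points for which one can take $q\le8^n$ form a set of measure at most
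\[
\sum_{q\le8^n}(q|I|+3)\frac{2}{8^{n+1}q}=\frac{|I|}4+o(1)\qquad(n\to\infty).
\]
Every other point of $I$ lies in $B(\xi,u_n)$ for some $\xi\in J_u(n)$. So \eqref{ubi} holds with $\kappa=\frac12$. Finally, by Cauchy condensation, $\sum_n64^nf_*(\psi(8^n))$ converges exactly when $\sum_qqf_*(\psi(q))$ does. Now apply Theorem~\ref{general}.
\end{proof}

\end{document}
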